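\documentclass[reqno]{article}
\usepackage{amsmath, amsfonts, amssymb}
\newcommand{\lp}{\langle}
\newcommand{\rp}{\rangle}
\newcommand{\qed}{\hspace*{\fill}$\Box$\vspace{.2cm}}
\newcommand{\Pf}{\noindent {\bf Proof:} }
\newcommand{\Rk}{\noindent {\bf Remark} }
\newcommand{\sect}[1]{\section{#1} \setcounter{equation}{0}}
\renewcommand{\theequation}{\thesection.\arabic{equation}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newcommand{\bM}{\partial M}
\newcommand{\rh}{\hat{\rho}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Sr}{\mathcal{S}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{On the Stability of $G_2$ Manifolds with Boundary}
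\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Torsion-free $G_2$ structures are the critical points of Hitchin's volume functional. On a closed manifold its second variation is nonpositive, and Donaldson asked whether this remains true for his boundary value problem. We prove that it does when the boundary is mean convex in his sense, and that it fails in general. For strictly mean convex boundary data we show that Donaldson's obstruction space always vanishes. Every solution is then a strict local maximum modulo diffeomorphisms and persists under all small changes of the data. The proof uses the parallel spinor to turn a variation into a spinor valued $1$-form, as in the work of Dai, Wang and Wei, and then solves a Dirac equation with a complex boundary condition.
\end{abstract}

\sect{Introduction}

When a geometric structure is a critical point of a functional, the sign of the second variation largely decides whether the structure is isolated and whether it survives a change of the data. Metrics with holonomy in $G_2$ arise in this way. A positive $3$-form $\phi$ on an oriented $7$-manifold $M$ determines a metric, and hence a volume $\Vol(\phi)$. It is parallel, or torsion-free, exactly when $d\phi=0$ and $d{*\phi}=0$. We then call $(M,\phi)$ a $G_2$ manifold. For closed $M$, Hitchin \cite{H1} showed that these forms are the critical points of $\Vol$ in a cohomology class, and that the second variation is negative transverse to the diffeomorphisms.

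Donaldson \cite{D1} extended the variational problem to a compact connected manifold with nonempty boundary, which is our setting throughout. Write $\alpha|_{\bM}$ for the pull-back of a form to the boundary. Call a $3$-form $\chi$ \emph{admissible} if $\chi=d\alpha$ with $\alpha|_{\bM}=0$. To fix the boundary data is to fix a closed $3$-form up to admissible forms; in particular $\rho=\phi|_{\bM}$ is fixed. The critical points of $\Vol$ are again the torsion-free structures, and the second variation is $\frac13Q(\chi,\chi)$, where
\begin{equation}\label{Q}
Q(\chi,\chi)=\int_M \tfrac43|\pi_1\chi|^2+|\pi_7\chi|^2-|\pi_{27}\chi|^2 .
\end{equation}
Here the $\pi_j$ are the projections in $\Lambda^3=\Lambda^3_1\oplus\Lambda^3_7\oplus\Lambda^3_{27}$. Let $\mathcal H_\phi$ be the null space of $Q$ on admissible forms, divided by the forms $L_W\phi$ with $W=0$ on $\bM$. Donaldson proved that the problem is elliptic modulo diffeomorphisms, that $\mathcal H_\phi$ is finite dimensional, and that the problem is solvable for all nearby data if $\mathcal H_\phi=0$. Hitchin's argument for the sign of $Q$ does not carry over, and Donaldson left open the question whether $Q\le0$ always holds.

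The answer involves a convexity condition from \cite{D2}. The form $\rho$ and the orientation of $\bM$ determine an almost complex structure $J$, and a $3$-form $\rh$ such that $\rho+i\rh$ has type $(3,0)$. We say that $\rho$ is \emph{mean convex} if $-d\rh$ is nonnegative on every complex $2$-plane, and \emph{strictly} so at a point if it is positive on every such plane there. With our signs the boundary of a ball in $\mathbb R^7$ is strictly mean convex. The condition is weaker than convexity and stronger than nonnegative mean curvature. Unlike either of these, it depends only on the prescribed data.

\begin{theo}\label{t1}
Let $(M,\phi)$ be a compact connected $G_2$ manifold whose boundary form $\rho$ is mean convex. Then $Q(\chi,\chi)\le0$ for every admissible $\chi$. If moreover $\rho$ is strictly mean convex at some point, then $\mathcal H_\phi=0$.
\end{theo}

The earlier results that we know of concern special situations. For a domain in a closed $G_2$ manifold one can extend $\chi$ by zero and use Hitchin's theorem. The product of a Calabi--Yau threefold with an interval is treated in \cite{D1}, and reductions to lower dimensions in \cite{D2,D3}. The closest precedent is in dimension four, where Fine, Lotay and Singer \cite{FLS} use the Dirac operator and a mean curvature condition to study deformations of hyperk\"ahler triples. Theorem \ref{t1} requires neither symmetry nor an embedding in a larger manifold.

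Our proof gives a coercive estimate for $Q$, from which we obtain a local version of the theorem.

\begin{theo}\label{t2}
Suppose that $\rho$ is mean convex, and strictly so at some point. If $\phi'-\phi$ is admissible and sufficiently small in $C^4$, then $\Vol(\phi')\le\Vol(\phi)$. If equality holds, or if $\phi'$ is torsion-free, then $F^*\phi'=\phi$ for a diffeomorphism $F$ that fixes $\bM$ pointwise.
\end{theo}

The boundary value problem is also unobstructed. We write $L^2_k$ for the Sobolev spaces.

\begin{theo}\label{t3}
Under the hypotheses of Theorem \ref{t2}, let $k\ge5$. For every closed $3$-form $\theta$ that is sufficiently small in $L^2_k$, there is a unique small admissible $\chi\in L^2_k$ such that $\phi+\theta+\chi$ is torsion-free and $\chi$ is $L^2$-orthogonal to all $L_W\phi$ with $W=0$ on $\bM$. It depends smoothly on $\theta$.
\end{theo}

So the openness step of the continuity method holds at every solution with strictly mean convex data. Without a condition on the boundary, the answer to Donaldson's question is negative.

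\begin{theo}\label{t4}
There are a compact $G_2$ manifold $(M,\phi)$ with connected boundary and a $2$-form $\alpha$, supported in the interior, such that $Q(d\alpha,d\alpha)>0$. In particular $\Vol(\phi+t\,d\alpha)>\Vol(\phi)$ for all small $t\neq0$.
\end{theo}

The starting point of our proof is an idea of Dai, Wang and Wei \cite{DWW}, which is also implicit in the work of M. Wang \cite{Wa}. They use a parallel spinor to embed symmetric $2$-tensors in spinor valued $1$-forms, and so obtain the sign of the second variation of total scalar curvature from the Dirac operator. We apply their map to the endomorphism that represents $\chi$. Their Bochner formula is local, whereas Theorem \ref{t4} shows that no local sum of squares formula can give the sign of $Q$. We therefore first subtract the covariant derivative of a spinor, found by solving a Dirac equation, and estimate a boundary term as in Witten's proof of the positive mass theorem \cite{Wi}. The use of the Dirac operator to fix the gauge is familiar on $G_2$ manifolds without boundary \cite{N,KL}. The new point is that the MIT bag boundary condition, which makes the gauge vector field complex, removes every derivative from the boundary term. What remains is controlled by $d\rh$.

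Section 2 contains the resulting formula for $Q$ and the proof of Theorem \ref{t1}. Theorems \ref{t2} and \ref{t3} are proved in Section 3, and Theorem \ref{t4} in Section 4. In the last section we show that symmetries of strictly mean convex data extend to the interior, and we mention what remains open.

\sect{Infinitesimal stability}

Let $(M,\phi)$ be a compact connected $G_2$ manifold with nonempty boundary, with metric $g$ and $\psi=*\phi$. Tensors are smooth up to the boundary unless stated otherwise. On complexified bundles $g$ is extended bilinearly, while $\lp\,,\rp$ and $Q$ are Hermitian and linear in the first variable. We follow the conventions of \cite{Br1,J}. In an adapted orthonormal frame,
\begin{equation}\label{model}
\phi=e^1\wedge\omega+\rho,\qquad \psi=\tfrac12\omega^2-e^1\wedge\rh,
\end{equation}
where
\[
\omega=e^{23}+e^{45}+e^{67},\qquad \rho+i\rh=(e^2+ie^3)\wedge(e^4+ie^5)\wedge(e^6+ie^7).
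\]
Any unit vector can be taken as $e_1$. The cross product is defined by $g(X\times Y,Z)=\phi(X,Y,Z)$ and satisfies $X\times(X\times Y)=-g(X,X)Y+g(X,Y)X$.

Put $\T=\frac43\pi_1+\pi_7-\pi_{27}$ and $\Theta(\phi')=*_{\phi'}\phi'$. In the direction $\chi$, the derivative of the volume form is $\frac13\chi\wedge\psi$ and that of $\Theta$ is $*\T\chi$; see \cite{H1} and \cite[\S10.3]{J}. This gives (\ref{Q}). Since $\Theta$ commutes with diffeomorphisms, every vector field $V$ satisfies
\begin{equation}\label{nat}
*\T(L_V\phi)=L_V\psi=d(V\lrcorner\psi).
\end{equation}

\begin{lem}\label{orth}
Let $\chi$ be admissible. For every vector field $V$ and every function $f$, with no condition on the boundary,
\[
Q(\chi,L_V\phi)=0,\qquad \int_M\chi\wedge\phi\wedge df=0 .
\]
\end{lem}

\Pf Each expression is the integral of $d\alpha$ against a closed $4$-form. It vanishes by Stokes' theorem, because $\alpha|_{\bM}=0$. \qed

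For an endomorphism $A$ of $TM$, let $A^s$ be its symmetric part and set
\begin{gather*}
(A\diamond\phi)(X,Y,Z)=\phi(AX,Y,Z)+\phi(X,AY,Z)+\phi(X,Y,AZ),\\
k(A)=\sum_je_j\times Ae_j,\qquad q(A)=|\tr A|^2-|A^s|^2+\tfrac12|k(A)|^2 .
\end{gather*}
We regard $\nabla V$ as the endomorphism $X\mapsto\nabla_XV$. Then $L_V\phi=\nabla V\diamond\phi$, and we put $\curl V=k(\nabla V)$.

\begin{lem}\label{alg}
Every $3$-form equals $A\diamond\phi$ for a unique $A$ orthogonal to $\mathfrak g_2$. For all $A$, $X$ and $V$,
\begin{enumerate}
\item $\lp A\diamond\phi,\T(A\diamond\phi)\rp=2q(A)$ and $|A\diamond\phi|^2=|\tr A|^2+2|A^s|^2+|k(A)|^2$;
\item $(A\diamond\phi)\wedge\phi\wedge X^\flat=2g(k(A),X)\vol$;
\item $dV^\flat\wedge d\bar V^\flat\wedge\phi=(|\curl V|^2-|dV^\flat|^2)\vol$.
\end{enumerate}
\end{lem}

\Pf The summands of $\operatorname{End}(\mathbb R^7)=\mathbb R\oplus S^2_0\oplus\mathbb R^7\oplus\mathfrak g_2$ are inequivalent and absolutely irreducible. By Schur's lemma it is enough to test one element of each.

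For $A=\mathrm{Id}$ we have $A\diamond\phi=3\phi$, of squared norm $63$. Let $A$ be diagonal and traceless. Then $A\diamond\phi\in\Lambda^3_{27}$ has squared norm $2|A|^2$, because each index occurs in three monomials of $\phi$ and each pair of indices in one. In both cases $k(A)=0$. For $A=e_1\times\cdot$ we have $A\diamond\phi=-3\rh\in\Lambda^3_7$ and $k(A)=6e_1$, while $|\rh|^2=4$ and $\rho\wedge\rh=4e^{234567}$. On $\mathfrak g_2$ both $A\diamond\phi$ and $k(A)$ vanish. This proves the first assertion, and 1 and 2.

The vector $\curl V$ depends only on $b=dV^\flat$, and its components are $g(b,e_l\lrcorner\phi)$. The two sides of 3 equal $6\vol$ for $b=\omega\in\Lambda^2_7$, and $-2\vol$ for $b=e^{23}-e^{45}\in\Lambda^2_{14}$. \qed

We now bring in spinors. As in \cite[\S3]{DWW}, the spinor bundle is $\Sr=\mathbb R\oplus TM$, with parallel spinor $\sigma=(1,0)$ and Clifford multiplication
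\[
X\cdot(u,V)=(-g(X,V),\,uX+X\times V).
\]
The metric is Ricci flat, so the Dirac operator satisfies $D^2=\nabla^*\nabla$. The map of Dai, Wang and Wei, extended to all endomorphisms, is the parallel isometric embedding
\[
\Phi(A)=\sum_j(Ae_j)\cdot\sigma\otimes e^j\in\Sr\otimes T^*M .
\]
Let $c:\Sr\otimes T^*M\to\Sr$ be Clifford contraction. For a spinor $s=(u,V)$ we have
\begin{gather}
c\,\Phi(A)=(-\tr A,\,k(A)),\qquad \nabla s=\sigma\otimes du+\Phi(\nabla V),\label{cphi}\\
Ds=(-\dv V,\ \nabla u+\curl V).\label{dirac}
\end{gather}
Thus the positive terms of $q(A)$ are precisely the components of $c\,\Phi(A)$. We will remove them by subtracting a suitable $\nabla s$ from $\Phi(A)$.

Along $\bM$ we take $e_1$ to be the outward unit normal $\nu$. Then $JX=\nu\times X$, and the forms $\rho,\rh$ in (\ref{model}) are those of the introduction. The index $a$ runs from $2$ to $7$. For $X$ tangent to $\bM$ put
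\[
SX=\nabla_X\nu,\qquad H=\tr S,\qquad \ell(X)=g(SX,X)+g(SJX,JX).
\]
Our results hold under the following conditions.
\begin{itemize}
\item[(C$_0$)] The quadratic form $H|X|^2+\ell(X)$ is nonnegative on $T\bM$.
\item[(C)] In addition, it is positive definite at some point.
\end{itemize}
The form $\ell$ is $J$-invariant, so it is diagonal in a unitary basis. Its eigenvalues satisfy $\ell_1+\ell_2+\ell_3=H$, and hence $\sum_j(H+\ell_j)=4H$. So (C$_0$) implies $H\ge0$, and $H>0$ at a point as in (C).\begin{lem}[cf.\ \cite{D2}]\label{mc}
If $\rho$ is mean convex, then {\rm (C$_0$)} holds. If it is also strictly mean convex at some point, then {\rm (C)} holds.
\end{lem}

\Pf Extend $\nu$ to a vector field. By (\ref{model}), $-d\rh=(L_\nu\psi)|_{\bM}$. As $\psi$ is parallel, this is the result of letting $S$ act on $\frac12\omega^2$ as a derivation. Its value on an oriented orthonormal basis of a complex $2$-plane is the trace of $S$ over that plane. Mean convexity therefore gives $\ell_j+\ell_l\ge0$ for $j\ne l$, with strict inequality in the strict case. Finally $H+\ell_1=(\ell_1+\ell_2)+(\ell_1+\ell_3)$, and likewise for the other indices. \qed

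We impose on complex spinors the MIT bag condition $\nu\cdot s=is$. If $s=(u,V)$ and $V=f\nu+v$ with $v$ tangent to $\bM$, it reads
\begin{equation}\label{mit}
u=if,\qquad Jv=iv .
\end{equation}
The next lemma is standard (cf.\ \cite{HMR}). We include the computation because the constant matters.

\begin{lem}\label{bag}
If $\nu\cdot s=is$ on $\bM$, then
\begin{equation}\label{reilly}
\int_M|Ds|^2-|\nabla s|^2=\frac12\int_{\bM}H|s|^2 .
\end{equation}
For each smooth spinor $\zeta$ there is a unique smooth $s$ with $Ds=\zeta$ and $\nu\cdot s=is$ on $\bM$.
\end{lem}

\Pf The $1$-form $X\mapsto\lp X\cdot Ds+\nabla_Xs,s\rp$ has divergence $|\nabla s|^2-|Ds|^2$. Its value on $\nu$ is $\lp\nu\cdot\tau,s\rp$, where $\tau=\sum_ae_a\cdot\nabla_as$. Differentiating the boundary condition gives $Se_a\cdot s+\nu\cdot\nabla_as=i\nabla_as$. Multiply by $e_a$ and sum to get
\[
\nu\cdot\tau+i\tau=-Hs .
\]
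Also $\lp\nu\cdot\tau,s\rp=-\lp\tau,\nu\cdot s\rp=i\lp\tau,s\rp$. Hence $\lp\nu\cdot\tau,s\rp=-\frac12H|s|^2$, which proves (\ref{reilly}).

The conditions $\nu\cdot s=\pm is$ are elliptic for $D$ and adjoint to each other \cite{HMR,BB}, so it remains to show that neither has a kernel. If $Ds=0$ and $\nu\cdot s=\pm is$, Green's formula gives
\[
0=\int_{\bM}\lp\nu\cdot s,s\rp=\pm i\int_{\bM}|s|^2 .
\]
So $s$ vanishes on $\bM$. It is then parallel by (\ref{reilly}), and therefore zero. \qed

The integrand on the left of (\ref{reilly}) differs from $q(\nabla V)$ by divergences. The main one is computed in the following lemma, whose right hand side contains no derivative of $v$.

\begin{lem}\label{nij}
If $v$ is a complex vector field on $\bM$ with $Jv=iv$, then
\[
v^\flat\wedge d\bar v^\flat\wedge\rho=\left(\tfrac12H|v|^2-\lp Sv,v\rp\right)\vol_{\bM}.
\]
\end{lem}

\Pf Let $\top$ denote the tangential part and put $Z_a=(\nabla_a\bar v)^\top$, so that $d\bar v^\flat=\sum_ae^a\wedge Z_a^\flat$. On $\bM$ we have $*\rh=-\rho$ and
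\[
\rho(JX,Y,Z)=\rho(X,Y,JZ)=-\rh(X,Y,Z).
\]
The coefficient of $\vol_{\bM}$ that we want is therefore
\[
-\sum_a\rh(v,e_a,Z_a)=i\sum_a\rho(v,e_a,Z_a)=\frac12\sum_a\rho\big(v,e_a,(J+i)Z_a\big).
\]
Differentiating $\nu\times\bar v=-i\bar v$ gives $(J+i)Z_a=(\bar v\times Se_a)^\top$. So the coefficient is
\[
\frac12\sum_ag\big((v\times e_a)^\top,(\bar v\times Se_a)^\top\big).
\]
This sum is independent of the orthonormal basis, and we may assume $Se_a=\kappa_ae_a$. Now $|v\times e_a|^2=|v|^2-|g(v,e_a)|^2$, and the normal component of $v\times e_a$ is $g(Jv,e_a)=ig(v,e_a)$. The coefficient is thus $\frac12\sum_a\kappa_a(|v|^2-2|g(v,e_a)|^2)$. \qed

We can now prove the main formula. It holds without any assumption on the boundary.

\begin{theo}\label{formula}
Let $\chi=A\diamond\phi$ be real and admissible, with $A$ real. Let $s=(u,V)$ be the solution of
\[
Ds=c\,\Phi(A)\ \text{ on }M,\qquad \nu\cdot s=is\ \text{ on }\bM .
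\]
Write the tangential part of $V$ along $\bM$ as $v=(X-iJX)/\sqrt2$ with $X$ real. Then
\begin{equation}\label{main}
\begin{split}
-\tfrac12Q(\chi,\chi)={}&\int_M|(A-\nabla V)^s|^2+\tfrac32|\nabla u|^2\\
&+\int_{\bM}H|u|^2+\tfrac14\big(H|X|^2+\ell(X)\big).
\end{split}
\end{equation}
\end{theo}

\Pf By (\ref{cphi}) and (\ref{dirac}), the equation for $s$ says that
\begin{equation}\label{gauge}
\tr(A-\nabla V)=0,\qquad k(A-\nabla V)=\nabla u .
\end{equation}
Since $Q(\chi,L_V\phi)=0$, part 1 of Lemma \ref{alg} gives
\begin{equation}\label{split}
\tfrac12Q(\chi,\chi)+\int_Mq(\nabla V)=\int_Mq(A-\nabla V)=\int_M\tfrac12|\nabla u|^2-|(A-\nabla V)^s|^2 .
\end{equation}

It remains to compute $\int_M q(\nabla V)$. Using $|\nabla V|^2=|(\nabla V)^s|^2+\frac12|dV^\flat|^2$, we find the pointwise identity
\[
|Ds|^2-|\nabla s|^2=q(\nabla V)+\tfrac12\big(|\curl V|^2-|dV^\flat|^2\big)+2\re\lp\curl V,\nabla u\rp .
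\]
We integrate term by term. On $\bM$ we have $|s|^2=2|u|^2+|X|^2$ by (\ref{mit}), so by (\ref{reilly}) the left side integrates to $\int_{\bM}H|u|^2+\frac12H|X|^2$. Next, $|v|^2=|X|^2$ and $2\lp Sv,v\rp=\ell(X)$. Part 3 of Lemma \ref{alg}, Stokes' theorem and Lemma \ref{nij} then give
\[
\frac12\int_M|\curl V|^2-|dV^\flat|^2=\frac12\int_{\bM}v^\flat\wedge d\bar v^\flat\wedge\rho=\frac14\int_{\bM}H|X|^2-\ell(X).
\]
Finally, $k(A)$ is $L^2$-orthogonal to every gradient, by Lemma \ref{orth} and part 2 of Lemma \ref{alg}. With (\ref{gauge}) this shows that $\int_M\lp\curl V,\nabla u\rp=-\int_M|\nabla u|^2$. Altogether,
\[
\int_Mq(\nabla V)=2\int_M|\nabla u|^2+\int_{\bM}H|u|^2+\tfrac14\big(H|X|^2+\ell(X)\big).
\]
Substitution in (\ref{split}) gives (\ref{main}). \qed

In view of Lemma \ref{mc}, the next result contains Theorem \ref{t1}. Unmarked norms are those of $L^2(M)$, and $C$ denotes a constant that depends only on $(M,\phi)$.

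\begin{theo}\label{coer}
If {\rm (C$_0$)} holds, then $Q\le0$ on admissible forms. If {\rm (C)} holds, there is $c_0>0$ such that for every admissible $\chi$ there is a smooth vector field $W$, vanishing on $\bM$, with
\begin{equation}\label{co}
Q(\chi,\chi)\le-c_0\|\chi-L_W\phi\|^2 .
\end{equation}
In particular $\mathcal H_\phi=0$.
\end{theo}

\Pf Under (C$_0$) every term on the right of (\ref{main}) is nonnegative. Assume (C), and put $m^2=-Q(\chi,\chi)$ with $m\ge0$. There is a nonempty open set $U\subset\bM$ on which the boundary integrand is at least a positive constant times $|s|^2$. Hence
\begin{equation}\label{small}
\|(A-\nabla V)^s\|+\|\nabla u\|+\|s\|_{L^2(U)}\le Cm .
\end{equation}
Because $A$ is real, this also bounds $\|(\nabla\im V)^s\|$.

A Killing field $Y$ that vanishes on $U$ is zero. Indeed, at a point of $U$ the skew endomorphism $\nabla Y$ vanishes on a hyperplane and so vanishes. Korn's inequality $\|Y\|_{L^2_1}\le C(\|(\nabla Y)^s\|+\|Y\|)$, see \cite{CJ}, and Rellich's theorem therefore give
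\[
\|Y\|_{L^2_1}\le C\big(\|(\nabla Y)^s\|+\|Y\|_{L^2(U)}\big)
\]
for all vector fields $Y$. Apply this to $\im V$, and the corresponding Poincar\'e inequality to $\im u$. We get $\|\im s\|_{L^2_1}\le Cm$.

The boundary condition says that $\re s=\nu\cdot\im s$ on $\bM$. Extend $\nu$ to a smooth vector field, and let $Y$ be the $TM$-component of $\nu\cdot\im s$. Then $\|Y\|_{L^2_1}\le Cm$, the field $W=\re V-Y$ vanishes on $\bM$, and
\[
\chi-L_W\phi=\re(A-\nabla V)\diamond\phi+L_Y\phi .
\]
By Lemma \ref{alg}, (\ref{gauge}) and (\ref{small}), both terms have norm at most $Cm$. \qed

\sect{The local stability and deformation theorems}

In this section we assume (C) and prove Theorems \ref{t2} and \ref{t3}. Let $L^2_{1,0}$ be the space of $L^2_1$ sections with zero trace on $\bM$, and let $L^2_{-1}$ be its dual. The admissible forms of class $L^2$ make up the space
\[
\mathcal Z=\{d\alpha\ :\ \alpha\in L^2_1,\ \alpha|_{\bM}=0\}.
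\]
By the Hodge--Morrey decomposition \cite[\S2.4]{S}, $\mathcal Z$ is closed in $L^2$, and the orthogonal projection $\Pi_{\mathcal Z}$ is bounded on each $L^2_k$.

The primitive can always be taken in $L^2_{1,0}$. To see this, use the trace theorem to choose a $1$-form $\gamma\in L^2_2$ with $\gamma=0$ and $\nabla_\nu\gamma=\nu\lrcorner\alpha$ along $\bM$, and replace $\alpha$ by $\alpha-d\gamma$. By the open mapping theorem we can also arrange $\|\alpha\|_{L^2_1}\le C\|d\alpha\|$. In particular, smooth admissible forms are dense in $\mathcal Z$.

Put $PW=L_W\phi=d(W\lrcorner\phi)$. As $g$ is Ricci flat, integration by parts gives
\begin{equation}\label{korn}
\|PW\|^2\ge2\|(\nabla W)^s\|^2=\|\nabla W\|^2+\|\dv W\|^2,\qquad W\in L^2_{1,0}.
\end{equation}
So $P^*P$ is strongly elliptic and its Dirichlet problem is uniquely solvable. The space $\mathcal G=P(L^2_{1,0})$ is closed in $\mathcal Z$, and the orthogonal projection $\Pi=P(P^*P)^{-1}P^*$ onto it is bounded on each $L^2_k$. By density, (\ref{co}) implies
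\begin{equation}\label{co2}
Q(\chi,\chi)\le-c_0\|\chi-\Pi\chi\|^2,\qquad \chi\in\mathcal Z .
\end{equation}

\noindent{\bf Proof of Theorem \ref{t2}:} We first use the usual slice argument. Fix a smooth metric on the double of $M$ and set $F_W(x)=\exp_xW(x)$. If $W$ is $C^1$-small and vanishes on $\bM$, then $F_W$ is a diffeomorphism of $M$ that fixes $\bM$. For $0<\lambda<1$, the map
\[
(W,\phi')\mapsto P^*(F_W^*\phi'-\phi)
\]
is continuously differentiable near $(0,\phi)$, from $\{W\in C^{2,\lambda}:W=0\text{ on }\bM\}\times C^4$ to $C^{0,\lambda}$. Its derivative in $W$ at that point is $P^*P$, which is an isomorphism by Schauder theory. So for $\phi'$ near $\phi$ there is a small $W$ such that $\chi=F_W^*\phi'-\phi$ is $C^1$-small and $\Pi\chi=0$. By the homotopy formula for the maps $F_{tW}$, the form $F_W^*\phi'-\phi'$ has a $C^1$ primitive that vanishes on $\bM$. Hence $\chi\in\mathcal Z$.

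Let $h(t)=\Vol(\phi+t\chi)$. Then $h(1)=\Vol(\phi')$ and $h'(0)=0$. The volume form is a smooth pointwise function of the $3$-form, so (\ref{co2}) gives
\[
3h''(t)\le Q(\chi,\chi)+C\|\chi\|_{C^0}\|\chi\|^2\le-\tfrac12c_0\|\chi\|^2,\qquad 0\le t\le1 .
\]
Unless $\chi=0$, it follows that $h(1)<h(0)$ and $h'(1)<0$. If $\phi'$ is torsion-free then so is $\phi+\chi$, and $h'(1)=0$. In both cases of the theorem, then, $F_W^*\phi'=\phi$. The map $F_W$ is smooth because it is an isometry between smooth metrics. \qed

That $\mathcal H_\phi=0$ implies solvability for nearby data is Donaldson's theorem \cite{D1}. Since (\ref{co2}) allows a short direct argument, we give one for completeness. Define
\[
\mathcal L=\Pi_{\mathcal Z}\T-\Pi:\ \mathcal Z\to\mathcal Z .
\]

\begin{lem}\label{reg}
For every $k\ge0$, $\mathcal L$ is an isomorphism of $\mathcal Z\cap L^2_k$.
\end{lem}

\Pf The operator $\mathcal L$ is self-adjoint on $\mathcal Z$, and by (\ref{co2}) it is bounded above by a negative constant. This settles $k=0$. Consider the first order operator $E\chi=(d^*\T\chi,P^*\chi)$. The bound on primitives and (\ref{korn}) give
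\begin{equation}\label{apriori}
\|\chi\|\le C\big(\|\Pi_{\mathcal Z}\T\chi\|+\|\Pi\chi\|\big)\le C\|E\chi\|_{L^2_{-1}},\qquad\chi\in\mathcal Z .
\end{equation}

The operator $(d,E)$ has injective symbol. It is enough to check this at the covector $e^1$. A form killed by the symbol of $d$ is $e^1\wedge b$ with $b\in\Lambda^2(e_1^\perp)$. If it is killed by the symbol of $P^*$, then $b$ is orthogonal to $\omega$ and to all $X\lrcorner\rho$, so $b$ is primitive of type $(1,1)$. Then $e^1\wedge b$ has zero wedge product with $\phi$ and $\psi$, and lies in $\Lambda^3_{27}$. The symbol of $d^*\T$ sends it to $\pm b$, so $b=0$.

We claim that $\chi\in\mathcal Z$ and $E\chi\in L^2_{j-1}$ imply $\chi\in L^2_j$. This is trivial for $j=0$. Assume it for $j$, and let $E\chi\in L^2_j$, so that already $\chi\in L^2_j$. Let $Y$ be a smooth vector field tangent to $\bM$. Its flow $F_t$ preserves $\mathcal Z$, so $\chi_t=(F_t^*\chi-\chi)/t$ lies in $\mathcal Z$. Moreover
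\[
E\chi_t=t^{-1}(F_t^*E\chi-E\chi)+t^{-1}(E-F_t^*EF_{-t}^*)F_t^*\chi
\]
stays bounded in $L^2_{-1}$ as $t\to0$. By (\ref{apriori}), $\chi_t$ is bounded in $L^2$, and so $L_Y\chi\in\mathcal Z$. The commutator $[E,L_Y]$ has order one, which gives $EL_Y\chi\in L^2_{j-1}$. By the induction hypothesis $L_Y\chi\in L^2_j$. This controls all derivatives of $\chi$ except the normal one near $\bM$. That one is recovered from $d\chi=0$, $E\chi\in L^2_j$ and the injectivity of the symbol. The claim follows.

Now suppose $\mathcal L\chi=\xi\in L^2_k$. Lemma \ref{orth} and density give $\Pi\T\chi=0$, so $\Pi\chi=-\Pi\xi\in L^2_k$. Then $P^*\chi=P^*\Pi\chi$ and $d^*\T\chi=d^*(\xi+\Pi\chi)$ lie in $L^2_{k-1}$. By the claim, $\chi\in L^2_k$. \qed

\noindent{\bf Proof of Theorem \ref{t3}:} For $k\ge5$ we have $L^2_k\subset C^1$, and
\[
\mathcal F(\chi,\theta)=\Pi_{\mathcal Z}\big({*\Theta}(\phi+\theta+\chi)\big)-\Pi\chi
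\]
is a smooth map into $\mathcal Z\cap L^2_k$, defined for small $\chi\in\mathcal Z\cap L^2_k$ and small closed $\theta\in L^2_k$. Here $*$ is the Hodge star of the fixed metric $g$. We have $\mathcal F(0,0)=0$, and the derivative in $\chi$ is $\mathcal L$. By Lemma \ref{reg}, the equation $\mathcal F=0$ has a unique small solution $\chi$, which is smooth in $\theta$. Any $\chi$ as in the theorem solves this equation, so uniqueness follows.

Conversely, let $\mathcal F(\chi,\theta)=0$. Put $\phi'=\phi+\theta+\chi$ and write $\Pi\chi=PW$ with $W\in L^2_{1,0}\cap L^2_{k+1}$. Then
\begin{equation}\label{weak}
\int_M\xi\wedge\Theta(\phi')=\int_M\lp\xi,PW\rp\qquad\text{for all }\xi\in\mathcal Z .
\end{equation}
Take $\xi=L_W\phi'=d(W\lrcorner\phi')$. The left side is $3\int_ML_W\vol_{\phi'}=0$. The right side is at least
\[
\|PW\|^2-C\|\phi'-\phi\|_{C^1}\|W\|_{L^2_1}^2 .
\]
For small $\theta$, (\ref{korn}) and the Poincar\'e inequality force $W=0$. So $\Pi\chi=0$, and (\ref{weak}) gives $d\Theta(\phi')=0$. \qed

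\sect{Without convexity: an unstable example}

The instability comes from a hypersurface on which the $3$-form has more symmetry than the metric. Cutting along it and regluing by such a symmetry preserves the volume but creates a corner. As in Jacobi's argument for geodesics past a conjugate point, the corner lets us improve the functional.

\begin{prop}\label{unst}
Let $N$ be a closed $6$-manifold, and let $\phi=dt\wedge\omega_t+\rho_t$ be a torsion-free $G_2$ structure on $[-\delta,\delta]\times N$, where $(\omega_t,\rho_t)$ are $SU(3)$ structures as in {\rm(\ref{model})}. Suppose that $X$ is a vector field on $N$ such that $X\lrcorner\rho_0$ is exact and $L_X\omega_0\ne0$. Then $Q(d\alpha,d\alpha)>0$ for some smooth $\alpha$ with compact support in $(-\delta,\delta)\times N$.
\end{prop}

\Pf Write $X\lrcorner\rho_0=d\gamma$. Let $\eta(t)$ be a cutoff function equal to $1$ near $0$ and to $0$ near $\pm\delta$, and put $V=\eta X$. On $M_+=[0,\delta]\times N$ define
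\[
\alpha_0=V\lrcorner\phi-d(\eta\gamma).
\]
Its pull-back to $\partial M_+$ vanishes, and $d\alpha_0=L_V\phi$. Extend $\alpha_0$ and $\chi_0=d\alpha_0$ by zero to $t<0$. Then $d\alpha_0=\chi_0$ still holds in the sense of distributions. Lemma \ref{orth}, applied on $M_+$, gives $Q(\chi_0,\chi_0)=0$.

Let $\alpha_1$ be a smooth $2$-form with compact support in $(-\delta,\delta)\times N$. The field $V$ is tangent to $\{0\}\times N$, where $\psi$ pulls back to $\frac12\omega_0^2$. By (\ref{nat}) and Stokes' theorem,
\[
Q(d\alpha_1,\chi_0)=\int_{M_+}d\alpha_1\wedge L_V\psi=-\int_{\{0\}\times N}\alpha_1\wedge\omega_0\wedge L_X\omega_0 .
\]
Wedge product with $\omega_0$ is injective on $2$-forms, so we can choose $\alpha_1$ to make this positive. Then $Q$ is positive on $\chi_0+\epsilon\,d\alpha_1$ for small $\epsilon>0$.

Finally, mollify $\alpha_0$ in the variable $t$. This commutes with $d$, and produces smooth compactly supported forms whose differentials tend to $\chi_0$ in $L^2$. Since $Q$ is continuous on $L^2$, the proposition follows. \qed

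\noindent{\bf Proof of Theorem \ref{t4}:} We use Hitchin's evolution theorem \cite{H2} (see also \cite{Br2}). It states that if $(\omega_0,\rho_0)$ is a real analytic $SU(3)$ structure on a closed $6$-manifold with $d\rho_0=0$ and $d(\omega_0^2)=0$, then it extends to a torsion-free structure $dt\wedge\omega_t+\rho_t$ for small $|t|$.

Our initial data belong to the diagonal family on $N=SU(2)\times SU(2)$ considered in \cite{H2}. Take left invariant coframes $a^j$, $b^j$ of the two factors with $da^1=-a^2\wedge a^3$, $db^1=-b^2\wedge b^3$, and cyclically. Put
\[
\beta_j=a^j\wedge b^j,\qquad \beta=\beta_1+\beta_2+\beta_3,\qquad \rho_0=d\beta,\qquad \omega_0=\sum_jc_j\beta_j,
\]
where the constants $c_j>0$ satisfy $c_1c_2c_3=\sqrt3/2$ and $c_1\ne c_2$. With $z^j=a^j+e^{2\pi i/3}b^j$ one finds $\frac i2z^j\wedge\bar z^j=\frac{\sqrt3}2\beta_j$ and
\[
\rho_0=\sum_{\rm cyclic}\big(a^1\wedge b^2\wedge b^3-b^1\wedge a^2\wedge a^3\big)=\re\Big(\frac{2i}{\sqrt3}\,z^1\wedge z^2\wedge z^3\Big).
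\]
Let $r_j=(2c_j/\sqrt3)^{1/2}$, so that $r_1r_2r_3=2/\sqrt3$. Then $(\omega_0,\rho_0)$ is an $SU(3)$ structure with unitary coframe $ir_1z^1,\,r_2z^2,\,r_3z^3$. It is left invariant, hence real analytic. Clearly $d\rho_0=0$. Also $d(\omega_0^2)=0$, because $d\beta_j\wedge\beta_l=0$ for $j\ne l$. We obtain a torsion-free structure $\phi$ on $[-\delta,\delta]\times N$ for some $\delta>0$.

Let $X$ be the sum of the left invariant fields dual to $a^3$ and $b^3$. Then $L_Xa^1=a^2$, $L_Xa^2=-a^1$, $L_Xa^3=0$, and the same holds for the $b^j$. Hence $L_X\beta=0$, and
\[
X\lrcorner\rho_0=-d(X\lrcorner\beta),\qquad L_X\omega_0=(c_1-c_2)(a^1\wedge b^2+a^2\wedge b^1)\ne0 .
\]
Proposition \ref{unst} gives a compactly supported $\alpha$ with $Q(d\alpha,d\alpha)>0$.

It remains to make the boundary connected. Multiply $\alpha$ by a function on $N$ that vanishes on a ball $B_r$, equals $1$ outside $B_{2r}$, and has gradient $O(1/r)$. Since $\dim N=6$, this changes $d\alpha$ by $O(r^2)$ in $L^2$, so $Q$ stays positive for small $r$. Take $M$ to be $[-\delta,\delta]\times(N\setminus B_{r/2})$, with its corners rounded away from the support. \qed

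\Rk By the local Bochner formula of \cite{DWW}, the Lichnerowicz Laplacian of this metric is nonnegative on compactly supported tensors. So in the presence of a boundary, stability for Hitchin's functional does not follow from stability for the total scalar curvature.

\sect{Remarks on symmetric boundary data}

The loss of symmetry used in Section 4 cannot occur on a boundary that satisfies (C). The following statement is global: it applies to every torsion-free filling of the data, whatever its topology.

\begin{prop}
Assume {\rm (C)}. Every vector field $X$ on $\bM$ for which $X\lrcorner\rho$ is exact extends to a vector field on $M$ that preserves $\phi$. Every action of a compact connected semisimple group on $\bM$ that preserves $\rho$ extends to an action on $(M,\phi)$.
\end{prop}

\Pf Write $X\lrcorner\rho=d\gamma$, extend $X$ to a vector field $V$ on $M$, and extend $\gamma$ as well. Then $L_V\phi=d(V\lrcorner\phi-d\gamma)$ is admissible, and $Q$ vanishes on it by Lemma \ref{orth}. Theorem \ref{coer} gives $L_V\phi=L_W\phi$ with $W=0$ on $\bM$. So $V-W$ is the required extension.

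If $X$ and $Y$ preserve $\rho$, then $[X,Y]\lrcorner\rho=d(X\lrcorner Y\lrcorner\rho)$. A semisimple Lie algebra is spanned by brackets, so all its one-parameter groups extend. An isometry of $M$ is determined by its restriction to $\bM$, and hence the extensions define an action. \qed

For example, the $3$-forms of the homogeneous nearly K\"ahler structures on $S^6$, $S^3\times S^3$, $\mathbb{CP}^3$ and $SU(3)/T^2$, oriented as boundaries of their truncated cones, are strictly mean convex. Every compact connected $G_2$ manifold with one of these boundary forms therefore has cohomogeneity one.

We have not proved existence or uniqueness for general mean convex data. To get existence from Theorem \ref{t3} by the continuity method one would need a compactness theorem. We also do not know whether (C$_0$) is the weakest pointwise condition that implies stability.

\medskip
\noindent\textbf{Question}: Is $Q$ nonpositive on admissible forms whenever $\bM$ has nonnegative mean curvature?

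\end{document}
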